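# A short proof of the rigidity of potential flows in infinite cylinders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamel and Karakhanyan proved that a harmonic function in an infinite cylinder, with Neumann boundary condition and gradient bounded away from zero, is affine. We give a short proof in every dimension, under their exact hypotheses. Its tools are the flow of a $C^1$ vector field on an open set and the divergence theorem. It uses no Harnack inequality, Hopf lemma, elliptic regularity or spectral theory. The same argument allows the lower bound on the gradient to decay at a non-integrable rate.

## 1. Introduction

Let $N\ge2$ and let $\omega\subset\mathbb R^{N-1}$ be a bounded connected open set of class $C^1$. Let $\Omega=\mathbb R\times\omega$, with outward unit normal $n$. We write points as $x=(t,y)$ and put
$$\Sigma=\{0\}\times\omega,\qquad \Omega^+=(0,\infty)\times\omega,\qquad \Omega^-=(-\infty,0)\times\omega .$$
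The vector space
$$\mathcal H=\{u\in C^2(\Omega)\cap C^1(\overline\Omega):\ \Delta u=0\text{ in }\Omega,\ \ \nabla u\cdot n=0\text{ on }\partial\Omega\}$$
contains the function $t$ and is invariant under translations and reflections in $t$.

**Theorem** (Hamel–Karakhanyan [4, Theorem 1.3]). *If $\psi\in\mathcal H$ and $\inf_{\overline\Omega}|\nabla\psi|>0$, then $\psi(t,y)=at+b$ for some constants $a\ne0$ and $b$.*

No growth condition is imposed on $\psi$. In terms of $v=\nabla\psi$, the theorem says that an incompressible potential flow which is tangent to $\partial\Omega$ and satisfies $\inf|v|>0$ equals $(a,0,\dots,0)$. If $(v,p)$ solves the steady Euler or Navier–Stokes equations, the momentum equation then gives $\nabla p=0$. These two statements are Theorems 1.2 and 1.1 of [4].

### Previous proofs

For $N=2$, the theorem follows from the shear flow theorem of Hamel and Nadirashvili [5], and a direct proof specific to that dimension is given in [4, §4].

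The only proof I know for general $N$ is that of [4, §§2–3]. It shows that every streamline escapes to infinity in both directions, sorts the streamlines into four classes, proves that each class is open, and excludes two of the classes. It follows that $\psi$ tends to opposite infinities at the two ends. The proof then defines an asymptotic slope at each end and shows that $\psi$ stays within a bounded distance of the corresponding linear function. This step uses the strong maximum principle, the Hopf lemma and a Harnack inequality up to the boundary. Finally, the two slopes are shown to agree and the bounded remainder is shown to be constant.

### What is new

We keep the two-stage plan of [4], and its use of the bound for $\psi$ on $\Sigma$ as a barrier. Both stages are replaced by shorter arguments.

1. The classification of streamlines is replaced by the deformation of a single path (Lemma 1).
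2. The asymptotic analysis is eliminated. A reflection shows that $\psi$ is monotone in $t$, so $\psi(t+1,y)-\psi(t,y)$ has a sign and is therefore constant. Both facts come from one integration by parts (Lemma 2).

The proof also avoids two delicate points at the boundary. The argument in [4] applies the Cauchy–Lipschitz theorem on $\partial\Omega$, where $\nabla\psi$ is only assumed continuous. It also applies the Hopf lemma, which can fail in $C^1$ domains (see [2]). Here the trajectories stay in the open cylinder, and no boundary point lemma is needed.

The underlying techniques are classical. Lemma 1 is a mountain pass argument [1] with a pseudo-gradient field [7]. The reflection comes from the method of moving planes of Alexandrov and Serrin (see [3]), although here each plane is treated directly and none has to be moved. Convexity of integral means goes back to Hardy and Carleman, and Lemma 2(a) is known (see [6, Proposition C.1] for smooth sections). No result from these papers is used below.

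Section 2 contains the whole proof. Section 3 gives an extension.

## 2. The proof

The first lemma does not use harmonicity.

**Lemma 1.** *Let $\psi\in C^2(\Omega)\cap C^1(\overline\Omega)$ satisfy $\nabla\psi\cdot n=0$ on $\partial\Omega$ and $|\nabla\psi|\ge2$ in $\overline\Omega$. Put $M=\sup_\Sigma|\psi|$. Then*
$$\psi\le M-|t|/2$$
*throughout at least one of the halves $\Omega^+$, $\Omega^-$.*

*Proof.* Approximating $-n$ uniformly on the compact set $\partial\omega$ by a polynomial map, and rescaling, we get a smooth vector field $W=W(y)$ with $W\cdot n<0$ on $\partial\Omega$ and $|W|\le\frac12$ in $\overline\Omega$. The field
$$X=\frac{\nabla\psi}{|\nabla\psi|}+W$$
is $C^1$ in $\Omega$, is continuous in $\overline\Omega$, and satisfies
$$|X|\le2,\qquad X\cdot\nabla\psi\ge\tfrac12|\nabla\psi|\ge1,\qquad X\cdot n<0\ \text{ on }\partial\Omega .$$

A trajectory of $X$ starting in $\Omega$ exists and stays in $\Omega$ for all positive times. Otherwise, having bounded speed, it would reach a point $z\in\partial\Omega$ from the inside in finite time, with velocity $X(z)$, and this forces $X(z)\cdot n(z)\ge0$. So $X$ has a continuous flow $F_s:\Omega\to\Omega$, $s\ge0$.

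In time $s$, a point moves a distance at most $2s$, while $\psi$ increases by at least $s$. Hence, for $x=(t,y)\in\Omega$,
$$F_s(x)\in\Sigma\quad\Longrightarrow\quad |t|/2\le s\le M-\psi(x).\tag{1}$$

Suppose that $\psi>M-|t|/2$ at some $p^+\in\Omega^+$ and at some $p^-\in\Omega^-$. By (1), the trajectories of these two points never meet $\Sigma$, so they remain on opposite sides of it. Join $p^-$ to $p^+$ by a path $\gamma$ in $\Omega$. For every $s\ge0$ the path $F_s(\gamma)$ must meet $\Sigma$, so (1) gives $s\le M-\min_\gamma\psi$. This is absurd for large $s$. ∎

**Lemma 2.** *Let $u\in\mathcal H$.*

*(a) If $u$ is bounded below in $\Omega$, then $u$ is constant.*

*(b) If $u$ is bounded below in $\Omega^+$ and $u=0$ on $\Sigma$, then $u\ge0$ in $\Omega^+$.*

*Proof.* For a convex function $\Phi\in C^2(\mathbb R)$, put
$$E(t)=\int_\omega\Phi(u(t,y))\,dy .$$
The field $\Phi'(u)\nabla u$ is tangent to $\partial\Omega$, its flux through $\{t\}\times\omega$ is $E'(t)$, and its divergence is $\Phi''(u)|\nabla u|^2$. By the divergence theorem,
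$$E'(t_2)-E'(t_1)=\int_{(t_1,t_2)\times\omega}\Phi''(u)\,|\nabla u|^2\ \ge\ 0\qquad(t_1<t_2).\tag{2}$$
Thus $E$ is convex.

(a) Take $\Phi(r)=e^{-r}$. Then $E$ is convex and bounded on $\mathbb R$, hence constant. Since $\Phi''>0$, (2) gives $\nabla u=0$.

(b) Take $\Phi(r)=\max(-r,0)^3$. Then $E$ is convex and bounded on $[0,\infty)$, hence nonincreasing there. Since $E\ge0$ and $E(0)=0$, it vanishes on $[0,\infty)$. This means that $u\ge0$ in $\Omega^+$. ∎

**Proof of the Theorem.** Multiplying $\psi$ by a constant, assume that $|\nabla\psi|\ge2$. Lemma 1, applied to $\psi$ and to $-\psi$, gives $\psi\le M-|t|/2$ on one half of the cylinder and $\psi\ge|t|/2-M$ on one half. These halves are different, because the two inequalities are incompatible for $|t|>2M$. Changing the sign of $\psi$ if necessary, we may assume that $\psi$ is bounded below in $\Omega^+$ and bounded above in $\Omega^-$.

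Since $\psi$ is also bounded on bounded sets, for each $\lambda\in\mathbb R$ the function
$$u(t,y)=\psi(\lambda+t,y)-\psi(\lambda-t,y)$$
is bounded below in $\Omega^+$. It belongs to $\mathcal H$ and vanishes on $\Sigma$, so $u\ge0$ in $\Omega^+$ by Lemma 2(b). As $\lambda$ is arbitrary, $\psi$ is nondecreasing in $t$.

Consequently $\psi(t+1,y)-\psi(t,y)$ is a nonnegative element of $\mathcal H$. By Lemma 2(a), it is a constant $a$. Then $\psi-at\in\mathcal H$ is periodic in $t$, hence bounded, hence constant by Lemma 2(a) again. Finally, $a\neq0$ because $\nabla\psi\ne0$. ∎

*Note on regularity.* In (2), the divergence theorem is applied on the bounded Lipschitz domain $D=(t_1,t_2)\times\omega$ to a field $V\in C^1(D)$ such that $V$ and $\operatorname{div}V$ extend continuously to $\overline D$. This standard version follows from the one for $C^1(\overline D)$ fields. By a partition of unity, it suffices to treat $V$ supported in a patch where $D$ lies above a Lipschitz graph in some direction $e$. Apply the $C^1(\overline D)$ version to $V(\cdot+\varepsilon e)$ and let $\varepsilon\downarrow0$. The field and its divergence both converge uniformly.

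## 3. An extension

The same method proves more than the theorem of [4]. For example, it is enough to assume that $|\nabla\psi|\ge c/(1+|t|)$ for some $c>0$. This is analogous to Cerami's weakening of the Palais–Smale condition.

**Proposition.** *Let $\psi\in\mathcal H$ and $m(t)=\min_{y\in\overline\omega}|\nabla\psi(t,y)|$. If $m>0$ on $\mathbb R$ and*
$$\int_{-\infty}^0m(t)\,dt=\int_0^\infty m(t)\,dt=\infty,$$
*then $\psi=at+b$ with $a\neq0$.*

*Proof.* The function $m$ is continuous. Put $G(t)=\int_0^tm$, so that $|G(t)|\to\infty$ as $|t|\to\infty$. It suffices to show that $\psi\le M-|G(t)|/4$ on one half of the cylinder, where $M=\sup_\Sigma|\psi|$. The same then holds for $-\psi$, the two halves are different, and the rest of the proof of the Theorem is unchanged.

Define $X$ as in Lemma 1. It is still bounded and points strictly inward on $\partial\Omega$, so its flow $F_s$ exists for all $s\ge0$. Along a trajectory $F_\sigma(x)=(t(\sigma),y(\sigma))$ we have
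$$\Big|\frac{d}{d\sigma}G(t(\sigma))\Big|\le2m(t(\sigma))\le4\,\frac{d}{d\sigma}\psi(F_\sigma(x)).\tag{3}$$
Integrating from $\sigma$ to $s$, and using $\psi(F_\sigma(x))\ge\psi(x)$, we get
$$F_s(x)\in\Sigma\quad\Longrightarrow\quad|G(t(\sigma))|\le4\,(M-\psi(x))\quad\text{for }0\le\sigma\le s.\tag{4}$$

Suppose that the claimed bound fails at points $p^\pm\in\Omega^\pm$. By (4) with $\sigma=0$, their trajectories never meet $\Sigma$. Join them by a path $\gamma$ in $\Omega$, and put $K=M-\min_\gamma\psi$. As before, for every $s\ge0$ there is $x\in\gamma$ with $F_s(x)\in\Sigma$. By (4), up to time $s$ the first coordinate of its trajectory stays in the compact interval $\{|G|\le4K\}$. On this interval $m\ge\delta$ for some $\delta>0$ independent of $s$. Integrating the second inequality in (3) gives $\delta s\le2K$, which is absurd for large $s$. ∎

Some condition at infinity is necessary. As noted in [4], the function $e^{\pi t}\cos(\pi y)$ on $\mathbb R\times(0,1)$ belongs to $\mathcal H$ and has no critical point in the closed strip.
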